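\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth41mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\Of{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\fg{{\mathfrak g}}
\def\q{/\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\sloppy
\title[Automorphisms of reductive quotients]
{On orbits of the automorphism group on \\ a quotient by a reductive group}
\author{Claude}
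\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=V\q G$ be the quotient of a vector space by a strongly stable linear action of a reductive group, and let $r$ be the largest rank of a simple factor of $G$. We prove that the orbits of $\Aut(X)^0$ are the Luna strata, provided that every irreducible summand of $V$ of dimension greater than one has multiplicity at least $2r+2$ (at least $2r+3$ if $r\le 1$). This bound is optimal for every $r$. For a quasitorus the condition is empty, and one recovers the theorem of Arzhantsev and Bazhov on affine toric varieties.
\end{abstract}
\maketitle

\section*{Introduction}

The quotient $X=V\q G$ of a module by a reductive group is divided into finitely many Luna strata according to the stabilizers of closed orbits. We study when these strata are the orbits of the connected automorphism group $\Aut(X)^0$.

Arzhantsev and Bazhov \cite[Theorem~5.1]{AB} proved that this is so for every strongly stable action of a quasitorus, that is, for the canonical presentation of a non-degenerate affine toric variety. Later work has concentrated on varieties with a large acting group. Orbits of the automorphism group were studied for horospherical varieties in~\cite{BGS} and for toroidal spherical varieties in~\cite{CR}. Transitivity on the smooth locus of an affine spherical variety is proved in~\cite{Sh}.

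For non-commutative $G$ the closest result is due to Reichstein~\cite{Re}: automorphisms act transitively on each Luna stratum of the quotient of the space of $m$-tuples of $n\times n$ matrices by $\PGL_n$ if $m\ge n+1$. Kuttler and Reichstein~\cite{KR} and Schwarz~\cite{Sch} showed for wide classes of modules that automorphisms permute the strata, for instance for $V=W^m$ with $m\ge2\dim W$. These results do not address transitivity.

We extend the theorem of Arzhantsev and Bazhov to all reductive groups, connected or not. Let $r$ be the largest rank of a simple factor of $G^0$, with $r=0$ if $G^0$ is a torus, and put
$$
\nu(0)=2,\qquad \nu(1)=4,\qquad \nu(r)=2r+1\quad\text{for } r\ge2.
$$
Our main result (Theorem~\ref{tmain}) says that for a strongly stable action the $\Aut(X)^0$-orbits are the Luna strata as soon as all irreducible summands of $V$ of dimension greater than one have multiplicity greater than $\nu(r)$. Nothing is required of one-dimensional summands, so the toric case is included. For $V=W^m$ with $m>\nu(r)$ and $W$ arbitrary, no stability assumption is needed (Corollary~\ref{cmult}). The bound does not depend on the dimensions of the summands, on the number of simple factors, on the centre, or on the group of components.

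The bound cannot be lowered for any $r$. With all multiplicities equal to $\nu(r)$, a single stratum may meet infinitely many orbits of the whole group $\Aut(X)$ (Theorem~\ref{tsharp}). In particular, no absolute constant suffices. For special modules smaller multiplicities may be enough; for matrices Reichstein's bound is lower than ours.

In Section~\ref{sec1} we recall the Luna stratification and, following the method of Schwarz, give a condition under which it is intrinsic. Section~\ref{sec2} deals with instability of polynomial maps. In Section~\ref{sec3} we attach a subgroup to a family of flags and bound the number of parameters needed to generate it. This leads in Section~\ref{sec4} to the key step, Theorem~\ref{tproj}: if a tuple of vectors has a closed orbit, then $\nu(r)$ general linear combinations of them have a closed orbit and the same stabilizer. The main result and its optimality are proved in Section~\ref{sec5}. Section~\ref{sec6} establishes collective infinite transitivity along the strata.

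\section{Automorphisms and the Luna stratification}
\label{sec1}

The ground field $\KK$ is algebraically closed of characteristic zero, and modules are rational and finite-dimensional. For a linear algebraic group $G$ let $R_u(G)$ be its unipotent radical. Let $r(G)$ be the largest rank of a simple factor of $G^0/R_u(G)$, or zero if there is none. This number does not increase on passing to a subgroup or a quotient.

The group $\Aut(X)^0$ consists of the automorphisms that can be joined to the identity by an algebraic family with irreducible base. One may restrict the bases to rational curves, as in~\cite{AB}; our results hold under both conventions. In either case $\Aut(X)^0$ contains the image of any connected linear algebraic group acting on $X$.

Let $G$ be reductive, $V$ a $G$-module, and $\pi\colon V\to X=V\q G$ the quotient morphism. For a subgroup $H$ let $V^{\langle H\rangle}$ be the set of points with closed orbit and stabilizer $H$. The non-empty sets $\pi(V^{\langle H\rangle})$ are the {\it Luna strata}. We need the following facts; see \cite{Lu73}, \cite{Lu75}, \cite[Sections~4 and~6]{PV}.
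\begin{enumerate}
\item[(L1)] Stabilizers of closed orbits are reductive and form finitely many conjugacy classes. The smallest class, called principal, gives the open stratum. The set $V^{\langle H\rangle}$ is open in $V^H$.
\item[(L2)] If $H$ is reductive and $v\in V^H$, then $Gv$ is closed if and only if $N_G(H)v$ is closed.
\item[(L3)] Let $v_1,\ldots,v_p$ lie in distinct closed orbits, let $W$ be a $G$-module, and let $y_i\in W^{G_{v_i}}$. Then there is an equivariant polynomial map $\Phi\colon V\to W$ with $\Phi(v_i)=y_i$ for all $i$.
\end{enumerate}
The action is {\it strongly stable} if $V^{\langle e\rangle}$ is non-empty and its complement has codimension at least two.

\begin{proposition}\label{pintr}
Assume that the action is strongly stable, and that the points with infinite stabilizer in $G'=[G^0,G^0]$ form a subset of codimension at least three in $V$. Then $\Aut(X)$ permutes the Luna strata, and $\Aut(X)^0$ preserves each of them.
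\end{proposition}

\begin{proof}
By \cite[Theorem~1.1]{Sch}, the first claim holds if every vector field $\xi$ on $X$ lifts to an invariant vector field on $V$. Put $\Omega=V^{\langle e\rangle}$. For $K=G',G^0,G$ the map $\Omega\to\Omega/K$ is a principal bundle. Its base is an open subset of the normal affine variety $V\q K$ with the same regular functions, so the complement has codimension at least two. We lift $\xi$ in three steps. First, it lifts along the \'etale cover $\Omega/G^0\to\Omega/G$.

Next, the torus bundle $\Omega/G'\to\Omega/G^0$ is given by finitely many line bundles. To lift $\xi$ we need on each such bundle $L$ an operator $\nabla$ with $\nabla(fs)=f\nabla s+\xi(f)s$. The variety $Y=V\q G^0$ has rational singularities~\cite{Bo}. Hence it is Cohen--Macaulay, and its local class groups in codimension two are finite \cite[\S17]{Li}. So there is an open set $Y_1\supseteq\Omega/G^0$, with complement of codimension at least three, on which a power of $L$ extends to a line bundle. Every local generator of this power determines a unique $\nabla$ that annihilates it. By normality, the differences of these operators form a cocycle of regular functions on $Y_1$. Since $H^1(Y_1,\Of)=0$ for depth reasons, the operators can be corrected so that they glue.

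Finally, let $V_1$ be the set of points with finite $G'$-stabilizer. On $V_1$ we have an exact sequence of vector bundles
$$
0\to\fg'\otimes\Of\to TV_1\to\mathcal Q\to0.
$$
The vector field on $\Omega/G'$ gives a section of $\mathcal Q$ over $\Omega$, which extends to $V_1$. As $H^1(V_1,\Of)=0$, it lifts to a vector field on $V_1$, and hence on $V$. The $G$-invariant component of this field lifts $\xi$.

Now let $\{\phi_b\}_{b\in B}$ be an algebraic family containing the identity, with $B$ irreducible, and let $S$ be a stratum. The sets $\{b\,;\,\phi_b(\overline S)\subseteq\overline{S'}\}$, where $S'$ runs over the strata of dimension $\dim S$, are closed, disjoint, and cover $B$. Thus every $\phi_b$ preserves $S$.
\end{proof}

\section{Flags and instability}
\label{sec2}

Let $G$ be a connected linear algebraic group. A rational one-parameter subgroup of $G$ defines on every $G$-module $M$ a filtration by the sums $M_{\ge c}$ of weight spaces of weight at least $c$. We identify one-parameter subgroups that define the same filtrations, call the classes {\it flags}, and denote their set by $\cB(G)$. Homomorphisms send flags to flags, and $\cB(\Gamma)\subseteq\cB(G)$ for a subgroup $\Gamma$. Put
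$$
\mu(x,\lambda)=\max\{c\,;\,x\in M_{\ge c}\},\qquad \mu(0,\lambda)=+\infty.
$$
This function is additive on tensor products. The condition $\mu(x,\lambda)\ge c$ is closed when $x$ varies in $M$ and $\lambda$ varies in a conjugacy class.

In the rest of this section $G$ is connected and reductive. A vector $x$ is {\it unstable} if $\mu(x,\lambda)>0$ for some $\lambda$, and {\it semistable} otherwise. It is {\it stable} if $\mu(x,\lambda)<0$ for all $\lambda\ne0$. By the Hilbert--Mumford criterion, the unstable vectors form the null cone, and the stable ones are those with closed orbit and finite stabilizer.

The stabilizer $P_\lambda$ of a flag is parabolic, and any two flags have representatives in a common maximal torus. Hence a rational Weyl-invariant scalar product on one-parameter subgroups defines a pairing $\langle\,\cdot\,,\cdot\,\rangle$ on $\cB(G)$. On reductive subgroups we use the restricted pairing. The following facts are standard; see \cite{Ke}, \cite{RR}, \cite{BT}.
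\begin{enumerate}
\item[(F1)] After replacing a flag $b$ by a positive multiple, which we do tacitly, there is a highest weight vector $\hat b$ whose line has stabilizer $P_b$, such that $\mu(\hat b,\lambda)=\langle b,\lambda\rangle$ for all $\lambda$. If $b^-$ is opposite to $b$, then $\hat b\otimes\hat b^-$ is semistable, so $\langle b,\lambda\rangle+\langle b^-,\lambda\rangle\le0$.
\item[(F2)] For $x\ne0$ the function $2\mu(x,\lambda)-|\lambda|^2$ attains its maximum at a unique flag $\beta=\beta(x)$, the {\it Kempf flag}. It is zero exactly when $x$ is semistable, and
\begin{equation}\label{ekempf}
\mu(x,\beta)=|\beta|^2,\qquad \mu(x,\lambda)\le\langle\beta,\lambda\rangle\quad\text{for all }\lambda.
\end{equation}
Indeed, in a maximal torus containing $\beta$ and $\lambda$, the flag $\beta$ is the point nearest to zero in the convex hull of the weights of $x$.
\item[(F3)] A flag fixed by a reductive subgroup $K$ lies in $\cB(Z_G(K)^0)$. Every connected subgroup $\Gamma$ fixes a flag $b$ such that $R_u(\Gamma)\subseteq R_u(P_b)$.
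\end{enumerate}

\begin{lemma}\label{lJM}
Let $G$ be semisimple, with the pairing given by the Killing form. If a non-zero element $e\in\Lie R_u(P_b)$ annihilates a vector $x$, then there is a flag $h$ with $\mu(x,h)\ge0$ and $\langle h,b\rangle>0$.
\end{lemma}

\begin{proof}
Let $h$ be the flag defined by an $\mathfrak{sl}_2$-triple through $e$. Then $\mu(x,h)\ge0$. Represent $h$ and $b$ in one torus, and let $\fg=\bigoplus\fg_i$ be the grading by $h$. The component $e_2\in\fg_2$ of $e$ belongs to an $\mathfrak{sl}_2$-triple defining this grading, and $\mu(e_2,b)>0$. For $i>0$ the isomorphism $(\operatorname{ad}e_2)^i\colon\fg_{-i}\to\fg_i$ strictly raises the $b$-filtration. So $\tr(b|\fg_i)>\tr(b|\fg_{-i})$ whenever $\fg_i\ne0$, and $\langle h,b\rangle=\sum_i i\tr(b|\fg_i)>0$.
\end{proof}

The results of Section~\ref{sec4} are insensitive to extension of the ground field, so until the end of that section we assume $\KK$ uncountable. The data under consideration are defined over a countable algebraically closed subfield $k$. A point of an irreducible $k$-variety is {\it generic} if it lies in no proper closed $k$-subvariety. Successive generic choices are made over fields of definition of the previous ones. The group $\Aut(\KK/k)$ is transitive on generic points, and we call a construction {\it canonical} if it commutes with this group. Two consequences will be used.
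\begin{enumerate}
\item[(G1)] A linear subspace canonically attached to a generic point $t$ is defined over $k(t)$, that is, it depends rationally on $t$.
\item[(G2)] Suppose that objects are canonically attached to the generic subspaces of dimensions $d-1$ and $d$ of a vector space, and that they agree for a generic pair $E'\subset E$. Then all these objects coincide.
\end{enumerate}
For (G2), note that two generic subspaces of the same dimension are joined by a chain of generic pairs. One passes from each of them to a third one by replacing the vectors of a generic basis one at a time.

Let $U$ be a vector space with trivial $G$-action. We regard a polynomial map $f\colon U\to M$ of degree at most $d$ as a vector of the module $M\otimes\KK[U]_{\le d}$. Thus $\mu(f,\lambda)=\min_u\mu(f(u),\lambda)$, and the minimum is attained on a dense open set.

\begin{proposition}\label{psemi}
Let $f\colon U\to M$ be a non-zero polynomial map, and let $E\subseteq U$ be a generic subspace with $\dim E>r(G)$. Then $\beta(f|_E)=\beta(f)$.
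\end{proposition}

\begin{proof}
We may assume that $E$ is a hyperplane, so that $m=\dim U\ge r(G)+2$.

First let $f$ be semistable, and suppose that $f|_E$ is unstable. Then $f$ belongs to the closed cone $C$ of those maps of degree at most $d$ whose composition with every singular endomorphism of $U$ is unstable. A Borel subgroup $B\subset\SL(U)$ has a fixed point on $\operatorname{Proj}\KK[C]^G$. So we may replace $f$ by a semistable point of $C$ with closed $G$-orbit such that $Bf\subseteq\KK^\times Gf$. Let $D$ be a Borel subgroup of the stabilizer of the line $\KK f$ in $G\times B$. It maps onto $B$.

The kernel of $\Lie D\to\fg$ is an ideal of $\Lie B$. If non-zero, it contains the highest root vector. The corresponding transvections $u\mapsto u+t\ell(u)u_1$ then fix $f$. So $f$ is invariant under translation by $u_1$ and equals its composition with a singular projection. This is impossible for a semistable point of $C$. Hence $\Lie D$ embeds into $\fg$.

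Let $T$ be a maximal torus of $D$. Lift the simple root vectors of $\Lie B$ to $T$-weight vectors $e_1,\ldots,e_{m-1}\in\Lie D$. Their weights are linearly independent, and their iterated bracket is a non-zero element of $[\fg,\fg]$. So all the $e_j$ have non-zero components in one simple ideal of $\fg$. The torus $T$ acts on this ideal through a torus of dimension at most $r(G)$. Thus $m-1\le r(G)$, a contradiction.

In general put $\beta=\beta(f)$, and let $b=p\beta^-$ be a sufficiently divisible multiple of an opposite flag. By \eqref{ekempf} and (F1), the map $u\mapsto f(u)^{\otimes p}\otimes\hat b$ is semistable. Hence so is its restriction to $E$, which gives
$$
\mu(f|_E,\lambda)\le-\langle\beta^-,\lambda\rangle\le|\beta|\,|\lambda|
$$
for all $\lambda$. Since $\mu(f|_E,\beta)\ge|\beta|^2$, the Kempf flag of $f|_E$ is $\beta$.
\end{proof}

\section{Families of flags}
\label{sec3}

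Let $G$ be a connected linear algebraic group and $\Lambda$ a vector space. A {\it family of flags} over $\Lambda$ is an irreducible variety $I$ with a dominant morphism $i\mapsto\ell_i$ to $\PP(\Lambda)$ and a morphism $i\mapsto\lambda_i$ to a conjugacy class in $\cB(G)$. Put $\mu_I(x)=\min_i\mu(x,\lambda_i)$. The minimum is attained on a dense open set, and we freely replace $I$ by such a set.

\begin{definition}
The family is {\it balanced} if $\mu_I(x)\le0$ for every non-zero vector $x$ of every $G$-module. It {\it generates} a connected subgroup $\Gamma\subseteq G$ if $\lambda_i\in\cB(\Gamma)$ for general $i$, and every vector $x$ of a $\Gamma$-module with $\mu_I(x)\ge0$ is $\Gamma$-fixed.
\end{definition}

Suppose that $I$ generates $\Gamma$. A conjugacy class of $\cB(G)$ contains only finitely many classes of $\cB(\Gamma)$, so $I$ may be viewed as a family in $\Gamma$. It is balanced. Its image under a homomorphism generates the image of $\Gamma$.

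Of a one-dimensional module and its dual, at least one has $\mu_I\ge0$. Hence $\Gamma$ has no non-trivial characters. So its Levi subgroups are semisimple, and by Chevalley's theorem $\Gamma$ is the stabilizer of a vector. Consequently $\Gamma$ is the common stabilizer of all vectors of $G$-modules with $\mu_I\ge0$; in particular, it is unique. If the flags $\lambda_i$ are non-zero, then $r(\Gamma)\ge1$; otherwise $\Gamma$ is trivial.

The next lemma is a form of the known fact that semistable multifiltered spaces of slope zero form a Tannakian category; cf.\ \cite{FW}, \cite{To}. We give a direct proof.

\begin{lemma}\label{lgen}
Every balanced family generates a subgroup.
\end{lemma}

\begin{proof}
Taking direct sums, choose a vector $x\in M$ with $\mu_I(x)\ge0$ whose stabilizer fixes all other such vectors. Let $\lambda=\lambda_i$ with $i$ general. The degree of a filtered space is the sum of the jumps of its filtration, counted with multiplicities. Applying the balancing condition to exterior powers, we get $\deg\fg_x\le0$ and $\deg\fg x\le0$ for the subspace filtrations. Applying it to $\det\fg$ and its dual, we get $\deg\fg=0$.

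Thus the bijection $\fg/\fg_x\to\fg x$ respects the filtrations and does not increase the degree. It is therefore an isomorphism of filtered spaces. Let $h\in\fg$ be the derivative of a representative of $\lambda$. Since $hx\in M_{>0}$, the set $h+\fg_{>0}$ meets $\fg_x$. This set is the orbit of $h$ under $\exp\fg_{>0}$, so $\lambda$ has a representative in $\Gamma=G_x^0$.

Finally, $G/\Gamma$ is quasi-affine, so every $\Gamma$-module embeds into a $G$-module~\cite{BHM}. Hence $I$ generates $\Gamma$.
\end{proof}

For a generic subspace $A\subseteq\Lambda$ of dimension at least two, the preimage $I_A$ of $\PP(A)$ is irreducible by Bertini's theorem \cite[Theorem~3.3.1]{La}. It is a family over $A$. When it is balanced, we denote by $\Gamma_A$ the subgroup it generates. If $A\subset A'$ and $I_A$ is balanced, then so is $I_{A'}$, and $\Gamma_A\subseteq\Gamma_{A'}$. For $\ell\in\Lambda/A$ we write $A+\ell$ for the preimage of $\KK\ell$.

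\begin{lemma}\label{lrestr}
Let $I$ generate a non-trivial group $\Gamma$.
\begin{enumerate}
\item[(a)] If $A$ is generic and $\dim A>r(\Gamma)$, then $I_A$ is balanced.
\item[(b)] If $\Gamma_A=\Gamma_{A'}$ for a generic pair $A\subsetneq A'$, or for a generic pair of subspaces of the same dimension, then $\Gamma_A=\Gamma$.
\item[(c)] Let $\Gamma$ be semisimple, and let $A\ne\Lambda$ be generic with $I_A$ balanced. Then no non-zero flag of $\Gamma$ is fixed by $\Gamma_{A+\ell}$ for all generic $\ell\in\Lambda/A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A non-zero vector has non-zero image in a simple quotient of the $\Gamma$-module it generates, and passing to this image does not decrease $\mu$. So we may factor out $R_u(\Gamma)$. By (G1) there is a polynomial map $p$ on $\Lambda$ whose value at a generic $\ell$ is a basis of the span of the vectors $\hat\lambda_i$ with $\ell_i=[\ell]$. By (F1),
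$$
\mu(p,b)=\min_{i\in I}\langle\lambda_i,b\rangle=\mu_I(\hat b)\le0
$$
for every flag $b$. So $p$ is semistable, and by Proposition~\ref{psemi} so is $p|_A$. Now \eqref{ekempf} gives, for $x\ne0$,
$$
\mu_{I_A}(x)\le\min_{i\in I_A}\langle\lambda_i,\beta(x)\rangle\le\mu(p|_A,\beta(x))\le0.
$$

(b) In both cases $\Gamma_A$ is the same for all generic $A$ of the given dimension; in the first case use (G2). The corresponding sets $I_A$ have dense union in $I$. So every $\Gamma_A$-fixed vector has $\mu_I\ge0$ and is $\Gamma$-fixed.

(c) If $b$ is such a flag, then the groups $\Gamma_{A+\ell}$ fix $\hat b$, since they have no characters. The same density argument shows that $\Gamma$ fixes $\hat b$. As $\Gamma$ is semisimple, $b=0$.
\end{proof}

\begin{proposition}\label{pgen}
Let $I$ generate a non-trivial group $\Gamma$. Put $R=\Gamma/R_u(\Gamma)$ and $s=r(R)$. Let $n(R)=3$ if $s=1$ and $R$ has more than one simple factor, and $n(R)=2s$ otherwise. Then $\Gamma_A$ maps onto $R$ for every generic $A$ with $\dim A\ge n(R)$.
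\end{proposition}

Note that $s<n(R)\le\min(2\rk R,\ \nu(s)-1)$. In particular, $\Gamma_A$ is defined.

\begin{proof}
We argue by induction on $\dim R$. We may assume that $\Gamma=R$ is of adjoint type. It suffices to treat a generic hyperplane, under the assumption $m=\dim\Lambda>n(R)$. For generic $u\in\Lambda^*$ put $H_u=\Gamma_{u^\perp}$, and suppose that $H_u\ne R$.

By induction, $H_u$ maps onto every proper quotient of $R$. A subalgebra of a sum of simple Lie algebras that maps onto each pair of summands is the whole sum. So Goursat's lemma leaves two cases: either $R$ is simple, or $R=F\times F$ with $F$ simple and $H_u$ is the graph of an automorphism $g_u$ of $F$. In both cases $H_u$ embeds into each simple factor of $R$.

\smallskip
{\it Step 1: notation.} Let $A\ne\Lambda$ be generic with $\dim A>s$, and put $t=\rk\Gamma_A$. As $\Gamma_A$ lies in some $H_u$, we have $1\le t\le s$. Suppose that $\dim A>2t$. Choose a generic $A_0\subset A$ of dimension $2t$, and a Levi subgroup $K$ of $\Gamma_{A_0}$ defined over $\overline{k(A_0)}$. By the induction hypothesis for $I_A$, the group $K$ is a Levi subgroup of $\Gamma_A$. Hence for generic $\ell\in\Lambda/A_0$
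$$
\Gamma_{A_0+\ell}=K\ltimes N_\ell
$$
with $N_\ell$ unipotent. We have $N_\ell\ne\{e\}$ by Lemma~\ref{lrestr}(b). For generic $\ell\in A/A_0$ the group $\Gamma_{A_0+\ell}$ maps onto $\Gamma_A/R_u(\Gamma_A)$, so $N_\ell\subseteq R_u(\Gamma_A)$. Put $Z=Z_R(K)^0$. This is a product of reductive groups of rank at most $s-t$, one in each simple factor of $R$.

\smallskip
{\it Step 2: we have $\dim A\le s+t$.} Otherwise $\dim A>2t$, and $\dim A/A_0>s-t\ge r(Z)$. By (G1) there is a polynomial map $f$ on $\Lambda/A_0$ whose value at a generic $\ell$ is a basis of $\Lie N_\ell$. Its restriction to $A/A_0$ has components in $\Lie R_u(\Gamma_A)$, so it is $Z$-unstable by (F3). By Proposition~\ref{psemi}, $f$ itself is $Z$-unstable. Thus there is a non-zero $b\in\cB(Z)$ with $N_\ell\subseteq R_u(P_b)$ for all generic $\ell$. Since $K$ fixes $b$, this contradicts Lemma~\ref{lrestr}(c).

\smallskip
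{\it Step 3: codimensions one and two.} For a hyperplane, Step~2 gives $2s\le n(R)\le m-1\le s+t$. So $t=s$, $m=2s+1$, and $n(R)=2s$. A Levi subgroup of $H_u$ is then semisimple of rank $s$ and has finite centralizer in $R$. By (F3), $H_u$ is semisimple. If $s=1$, then $R$ is simple and $H_u=R$. Therefore $s\ge2$.

A semisimple subgroup of rank $s$ lies in only finitely many of the groups $H_u$. Indeed, if $R$ is simple, it contains a maximal torus of $R$. If $R=F\times F$, it determines $g_u$ on a semisimple subgroup of maximal rank, which has finite centralizer in $\Aut(F)$. On the other hand, $H_u\ne H_{u'}$ for a generic pair by Lemma~\ref{lrestr}(b). We conclude:
\begin{itemize}
\item[$(*)$] if $A$ is generic of codimension at least two, then no semisimple subgroup of rank $s$ lies in $H_u$ for all generic $u\in A^\perp$.
\end{itemize}
Now take $A$ of codimension two, so that $\dim A=2s-1>s$. Then $t<s$ by $(*)$, and $t=s-1$ by Step~2. We use the notation of Step~1 for this $A$; the subspace $A_0$ has codimension three.

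For generic $u\in A_0^\perp$ the group $S_u=(Z\cap H_u)^0$ is reductive of rank at most one. By (F3) applied in $H_u$, for generic $\ell\in u^\perp/A_0$ the group $\Gamma_{A_0+\ell}$ fixes a non-zero flag of $S_u$. If $S_u$ were a torus, it would have just two such flags up to scaling, and one of them would serve all generic $\ell$. This contradicts Lemma~\ref{lrestr}(c) for the family $I_{u^\perp}$. Hence $S_u$ is of type $A_1$.

If $R$ is simple, then $Z$ has rank one, so $Z=S_u$. Then $KZ\subseteq H_u$ for all generic $u\in A_0^\perp$, contrary to $(*)$.

\smallskip
{\it Step 4: the case $R=F\times F$.} Fix a generic $u_0\in A_0^\perp$ and identify the factors so that $g_{u_0}=1$. Then $K$ is diagonal, and $Z=S\times S$ with $S$ of type $A_1$. For $u\in A_0^\perp$ the automorphism $g_u$ centralizes $K$. By (G1) it is a rational function of $u$, regular at $u_0$. So $g_u\in S$.

A generic pair $u,u'\in A_0^\perp$ annihilates a generic $\ell\in\Lambda/A_0$. Let $x$ be a basis of the projection of $\Lie N_\ell$ to the first factor. By (F3), $x$ is a non-zero $S$-unstable vector. Let $b_\ell\in\cB(S)$ be its Kempf flag and $B_\ell\subset S$ the Borel subgroup fixing $b_\ell$. Since $N_\ell\subseteq H_u\cap H_{u'}$, the element $g=g_u^{-1}g_{u'}$ fixes $x$. Hence $g\in B_\ell$. Moreover, $g$ fixes the lowest graded component of $x$, which has positive weight. So the semisimple part of $g$ has finite order.

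Thus the trace of $g_u^{-1}g_{u'}$ on $\Lie S$ is a rational function of $(u,u')$ whose generic value is an algebraic number. It is therefore constant, and equal to $3$, as one sees for $u=u'$. So all the elements $g_u^{-1}g_{u'}$, and in particular all $g_u$, have unipotent images in $\PGL_2$. Represent $g_u$ by $1+a_u$ with $a_u$ a nilpotent $2\times2$ matrix. Then $2-\tr(a_ua_{u'})=\pm2$, and by irreducibility $\tr(a_ua_{u'})=0$. Hence the $a_u$ are proportional, and the images of all $g_u$ lie in one unipotent subgroup of $\PGL_2$.

The image of $g$ is non-trivial, since $g_u$ is not constant. It lies in a unique Borel subgroup, so $B_\ell$ does not depend on $\ell$. Up to scaling, neither does $b_\ell$. But $\Gamma_{A_0+\ell}$ fixes the flag $(b_\ell,0)$ of $R$, which contradicts Lemma~\ref{lrestr}(c).
\end{proof}

\section{Generic projections of closed orbits}
\label{sec4}

\begin{proposition}\label{pstable}
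Let $G$ be a connected reductive group, $r=r(G)$, and let $v\colon U\to M$ be a stable polynomial map. If $m=\dim U\ge\nu(r)$, then the restriction of $v$ to a general hyperplane is stable.
\end{proposition}

\begin{proof}
Passing to a finite cover, assume that $G$ is the product of a torus and simple groups $G_a$. On the semisimple part we use the Killing form.

Suppose that for a generic $\ell\in U^*$ there is a flag $\lambda\ne0$ with $\mu(v|_{\ker\ell},\lambda)\ge0$. The closure over $k$ of the point $([\ell],\lambda)$ is a family $I$ over $U^*$, and
\begin{equation}\label{einc}
\mu(v|_{\ker\ell_i},\lambda_i)\ge0\quad\text{for all } i\in I.
\end{equation}
For a flag $b$ define $f_b(u)=(1,v(u))^{\otimes p}\otimes\hat b$, where $(1,v(u))\in\KK\oplus M$. For every subspace $E\subseteq U$,
\begin{equation}\label{efb}
\mu(f_b|_E,\lambda)=p\min\bigl(0,\mu(v|_E,\lambda)\bigr)+\langle b,\lambda\rangle.
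\end{equation}
The translates of $v$ have only finitely many sets of weights, so stability gives $\mu(v,\lambda)\le-c|\lambda|$ for some $c>0$. We take $p$ so large that $f_b$ is semistable.

As $m\ge r+2$, Proposition~\ref{psemi} shows that $f_b$ remains semistable on a general hyperplane. By \eqref{einc} and \eqref{efb}, $\langle b,\lambda_i\rangle\le0$ for general $i$. This holds for every $b$, so $I$ is balanced by \eqref{ekempf}. By Lemma~\ref{lgen} it generates a subgroup $\Gamma$, and $s=r(\Gamma)$ satisfies $1\le s\le r$. Put
$$
d=m-\nu(s)+1\ge\nu(r)-\nu(s)+1,
$$
and let $E'\subset E$ be a generic pair of subspaces of $U$ of dimensions $d-1$ and $d$. By Proposition~\ref{pgen}, the groups $\Gamma_{E^\perp}\subseteq\Gamma_{E'^\perp}$ map onto $\Gamma/R_u(\Gamma)$. By \eqref{einc} they fix $v|_E$ and $v|_{E'}$ respectively.

Choose a simple factor of rank $s$ in $\Gamma/R_u(\Gamma)$, and let $F$ be the corresponding factor of a Levi subgroup of $\Gamma_{E^\perp}$. Let $Q_E\subseteq Q_{E'}$ be the normal closures of $F$ in $\Gamma_{E^\perp}$ and $\Gamma_{E'^\perp}$. They are canonical, because Levi subgroups are conjugate. If they were equal, then by (G2) the group $Q_E$ would not depend on $E$ and would fix $v$, contrary to stability. Therefore $Q_{E'}=F\ltimes N$ with $\{e\}\ne N\subseteq R_u(\Gamma)$.

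Let $G_1$ be the product of those $G_a$ to which $N$ projects non-trivially. It is the same for all generic $E'$, and $N\subseteq G_1$. By (F3) for the projection of $\Gamma$, there is a $\Gamma$-fixed flag $b\in\cB(G_1)$, defined over $k$, with $N\subseteq R_u(P_b)$. All its components $b_a$ in the factors of $G_1$ are non-zero.

The conjugates of $F$ generate $Q_{E'}$, so $F$ projects non-trivially to every factor of $G_1$. Hence $Z=Z_{G_1}(F)^0$ is a product of groups $Z_a\subseteq G_a$ of rank at most $r-s$. By (F3), $b\in\cB(Z)$, so $r>s$. The lower bound for $d$ now shows that
\begin{equation}\label{ecases}
\text{either}\quad d>r-s+1,\qquad\text{or}\quad r=2,\ s=1,\ d=2.
\end{equation}

Let $\beta_E$ and $\beta_{E'}$ be the Kempf flags of $f_b|_E$ and $f_b|_{E'}$ with respect to $G_1$. Since $N$ fixes $v|_{E'}$, Lemma~\ref{lJM} and \eqref{efb} give $\beta_{E'}\ne0$. By \eqref{efb} and uniqueness, $\beta_E$ is fixed by $\Gamma_{E^\perp}$ and $\beta_{E'}$ by $\Gamma_{E'^\perp}$. So both lie in $\cB(Z)$, and they are also the Kempf flags with respect to $Z$.

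We claim that $\beta_{E'}$ is the same for all generic $E'$. In the first case of \eqref{ecases}, Proposition~\ref{psemi} applied to $Z$ and $f_b|_E$ gives $\beta_{E'}=\beta_E$, and (G2) applies.

In the second case each $Z_a$ has rank one. So the component $\beta_a$ of $\beta_{E'}$ is either a non-negative multiple of $b_a$ or a positive multiple of a flag opposite to $b_a$. The latter would force $R_u(P_{b_a})\cap P_{\beta_a}=\{e\}$, whereas this intersection contains the projection of $N$. So $\beta_{E'}$ is a rational combination of the $b_a$. It is thus defined over $k$, and the claim follows.

Denote this common flag by $\beta$. We have $\dim E'\ge1$ and $\mu(f_b|_{E'},\beta)=|\beta|^2>0$ for all generic $E'$. Hence $\mu(f_b,\beta)>0$, although $f_b$ is semistable. This contradiction finishes the proof.
\end{proof}

For a point $v=(v_0,w)$ of a module $V_0\oplus\Hom(U,W)$ and a subspace $E\subseteq U$, put $v|_E=(v_0,w|_E)$. The point $v$ has the same function $\mu$ as the polynomial map $u\mapsto(v_0,w(u))$, so Proposition~\ref{pstable} applies to it.

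\begin{theorem}\label{tproj}
Let $G$ be a reductive group, let $V_0$ and $W$ be $G$-modules, and let $\dim U>\nu(r(G))$. If $v\in V_0\oplus\Hom(U,W)$ has a closed orbit, then for a general hyperplane $E'\subset U$ the point $v|_{E'}$ has a closed orbit and the same stabilizer as $v$.
\end{theorem}

\begin{proof}
Put $H=G_v$. By (L1) it suffices to find one such hyperplane. By (L2), the point $v$ of $V_0^H\oplus\Hom(U,W^H)$ is stable for the reductive group $(N_G(H)/H)^0$. Applying Proposition~\ref{pstable} twice, we find a subspace $E$ of codimension two such that $v|_E$ is stable for this group. The same then holds for $v|_{E'}$ whenever $E'\supset E$. By (L2), all these points have closed $G$-orbits.

The stabilizer $K$ of $v|_E$ is reductive, and $N_K(H)/H$ is finite. The stabilizer of $v|_{E+\KK u}$ is $K_y$, where $y=w(u)\in W^H$. We claim that there are only finitely many subgroups $K_y$ with $y\in W^H$.

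By (L2) the orbits $Ky$ are closed, so by (L1) these subgroups form finitely many conjugacy classes in $K$. The conjugates of $K_y$ that contain $H$ are the stabilizers of the points of $(K/K_y)^H$. The tangent space to this set at any point is the image of $(\Lie K)^H$. It is zero, because $(\Lie K)^H\subseteq\Lie N_K(H)=\Lie H$. So the set is finite, and the claim follows.

Hence two distinct hyperplanes containing $E$ give the same stabilizer. This group fixes $v$, so it equals $H$.
\end{proof}

\begin{remark}
The related problem of choosing a subtuple, rather than general linear combinations, was studied by Domokos and Szab\'o~\cite{DS}. There the answer grows with the rank already for tori.
\end{remark}

\section{Orbits of the automorphism group}
\label{sec5}

Let $V=\bigoplus_j\Hom(U_j,W_j)$ be the isotypic decomposition of a $G$-module, so that $\dim U_j$ is the multiplicity of the irreducible module $W_j$. Fix $j$ and write $V=V_0\oplus\Hom(U_j,W_j)$. A non-zero $\ell\in U_j^*$ and an equivariant polynomial map $\Phi\colon V_0\oplus\Hom(\ker\ell,W_j)\to W_j$ define transformations
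\begin{equation}\label{eelem}
v\mapsto v+t\,\ell\otimes\Phi(v|_{\ker\ell}),\qquad t\in\KK.
\end{equation}
They leave $v|_{\ker\ell}$ unchanged, and so form a one-parameter group of equivariant automorphisms of $V$. These groups generalize the root subgroups of toric varieties and the elementary substitutions of matrices used in~\cite{Re}.

\begin{definition}
An automorphism of $V$ is {\it tame} if it lies in the group generated by $\prod_j\GL(U_j)$ and all the groups~\eqref{eelem}.
\end{definition}

\begin{theorem}\label{tmain}
Let $G$ be a reductive group and $V$ a $G$-module in which every irreducible summand of dimension greater than one has multiplicity greater than $\nu(r(G))$. Assume that the action is strongly stable. Then for points $x,x'$ of $X=V\q G$ the following conditions are equivalent.
\begin{enumerate}
\item There is an element of $\Aut(X)^0$ sending $x$ to $x'$.
\item Some tame automorphism of $V$ induces a map sending $x$ to $x'$.
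\item Some $G$-equivariant automorphism of $V$ induces a map sending $x$ to $x'$.
\item One Luna stratum contains both $x$ and $x'$.
\end{enumerate}
Conditions $2$, $3$ and $4$ are equivalent without the assumption of strong stability.
\end{theorem}

We begin with transitivity, which holds under a slightly weaker hypothesis.

\begin{proposition}\label{ptrans}
Assume that for each $j$ either $\dim U_j>\nu(r(G))$ or $\dim U_j\ge\dim W_j$. Then tame automorphisms act transitively on every non-empty set $V^{\langle H\rangle}$.
\end{proposition}

\begin{proof}
We show that at each $v\in V^{\langle H\rangle}$ the tangent spaces to the orbits of the generating subgroups span $V^H$. Fix $j$ and write $v=(v_0,w)$ with $w\in\Hom(U_j,W_j^H)$.

If $w$ is bijective, then the tangent space to the $\GL(U_j)$-orbit is $\Hom(U_j,W_j^H)$. Otherwise $v|_{\ker\ell}$ has a closed orbit and stabilizer $H$ for general $\ell$. For $\dim U_j>\nu(r(G))$ this is Theorem~\ref{tproj}. For $\dim U_j\ge\dim W_j$ it holds because $w$ is not injective, so that $w(\ker\ell)=w(U_j)$. By (L3), every vector $\ell\otimes y$ with $\ell$ general and $y\in W_j^H$ is the velocity at $v$ of a group~\eqref{eelem}. These vectors span $\Hom(U_j,W_j^H)$.

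Thus for suitable generating subgroups $T_1,\ldots,T_p$ the map $(t_1,\ldots,t_p)\mapsto t_1\cdots t_pv$ to $V^H$ is dominant. So every orbit in $V^{\langle H\rangle}$ contains a dense open subset of $V^H$, and any two orbits meet.
\end{proof}

\begin{lemma}\label{lcodim}
Let $C\subseteq\Hom(U,W)$ be a closed cone, and let $w\colon E\to W$ be a linear map, where $\dim E=\dim U-c\ge1$. If $w\circ h\notin C$ for every surjection $h\colon U\to E$, then $C$ has codimension at least $c+1$.
\end{lemma}

\begin{proof}
The transposes of multiplications by binary forms of degree $c$ give a $(c+1)$-dimensional space of maps $U\to E$ whose non-zero elements are surjective. If $C$ is non-empty, composing with $w$ yields a $(c+1)$-dimensional subspace that meets $C$ only at zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Implications $2\Rightarrow3\Rightarrow4$ are clear, and $4\Rightarrow2$ is Proposition~\ref{ptrans}. The tame group is generated by connected algebraic groups, so $2\Rightarrow1$.

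For $1\Rightarrow4$ we check the codimension condition of Proposition~\ref{pintr}. We may assume that $G'=[G^0,G^0]$ is non-trivial. Let $W$ be the sum of the modules $W_j$ of dimension greater than one, and put $m=\nu(r(G))+1$. Then $W^m$ is a direct summand of $V$.

The group $G'$ acts faithfully on $V$ and trivially on one-dimensional summands, so $G'\subseteq\SL(W)$. Hence any tuple spanning $W$ is $G'$-stable. By repeated use of Proposition~\ref{pstable}, there is a $G'$-stable point in $W^{m-2}$. By Lemma~\ref{lcodim}, the points with infinite $G'$-stabilizer have codimension at least three in $W^m$, and therefore in $V$.
\end{proof}

For a quasitorus all irreducible modules are one-dimensional. So Theorem~\ref{tmain} contains the description of $\Aut(X)^0$-orbits as Luna strata given in \cite[Theorem~5.1]{AB} for non-degenerate affine toric varieties.

\begin{corollary}\label{cmult}
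Let $W$ be any module of a reductive group $G$, and let $m>\nu(r(G))$. Then the orbits of $\Aut(X)^0$ on $X=W^m\q G$ are the Luna strata.
\end{corollary}

\begin{proof}
The stabilizers of closed orbits in $W^p$ are the same for all $p\ge\nu(r(G))$ by Theorem~\ref{tproj}, and obviously for all $p\ge\dim W$. So the principal stabilizer $H$ of $W^m$ is that of $\End(W)$ under left multiplication. The right action of $\GL(W)$ shows that the identity matrix lies over the principal stratum.

The closure of the image of $G$ in $\End(W)$ contains a unique closed left orbit and a unique closed right orbit. By uniqueness each is invariant on both sides, so they coincide. All points of this orbit therefore have the same left stabilizer, and $H$ is normal.

It follows that all closed orbits lie in $(W^H)^m$. Replacing $(G,W)$ by $(G/H,W^H)$ changes neither $X$ nor its strata, so we may assume that $H$ is trivial. By Theorem~\ref{tproj}, $W^{m-1}$ contains a closed orbit with trivial stabilizer. By Lemma~\ref{lcodim} with $c=1$, the action on $W^m$ is strongly stable, and Theorem~\ref{tmain} applies.
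\end{proof}

\begin{remark}
The two further conditions of \cite[Theorem~5.1]{AB}, stated in terms of divisor classes, do not carry over. For a connected semisimple group the quotient is factorial, however many strata it has.
\end{remark}

We now show that the bound in Theorem~\ref{tmain} and Corollary~\ref{cmult} is optimal.

\begin{theorem}\label{tsharp}
For every $r\ge0$ there are a reductive group $G$ with $r(G)=r$ and a $G$-module $W$ with the following properties. The action on $V=W^{\nu(r)}$ is strongly stable, and some Luna stratum of $X=V\q G$ meets infinitely many orbits of $\Aut(X)$.
\end{theorem}

\begin{proof}
Put $n=\nu(r)$ and
$$
G=\bigl((\mathrm O_n\times\mathrm O_n)\rtimes S_2\bigr)\times\{\pm1\}.
$$
Then $r(G)=r$. Let $\delta$ be the product of the two determinants and $\varepsilon$ the projection to $\{\pm1\}$. Let $W$ be the sum of the natural module $\KK^n\oplus\KK^n$ of the first factor and the characters $\varepsilon$ and $\delta\varepsilon$. A point of $V=W^n$ is a tuple $(A_1,A_2,y,z)$ of two $n\times n$ matrices and two vectors of length $n$. Put $Q_i=A_i^tA_i$.

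Each of the conditions
$$
y=0,\qquad z=0,\qquad Q_1=Q_2,\qquad \rk Q_1+\rk Q_2\le2n-2
$$
defines a subset of codimension at least two. Outside these subsets one of the matrices $A_i$ is invertible, and the columns of the other span a non-degenerate subspace of codimension at most one. So the orbit is closed, and the stabilizer of $(A_1,A_2)$ in the first factor of $G$ is trivial or generated by a reflection. Since $y\ne0$ and $z\ne0$, the stabilizer of the whole tuple is trivial. Thus the action is strongly stable.

A point with infinite stabilizer has $\rk A_i\le n-2$ for some $i$, which is a condition of codimension four. By Proposition~\ref{pintr}, $\Aut(X)$ permutes the strata.

Let $S$ be the stratum with stabilizer $\{\pm1\}$. Its closure is $P/\langle\sigma\rangle$, where $P$ is the space of pairs $(Q_1,Q_2)$ of symmetric matrices and $\sigma$ exchanges them. The stratum itself is given by $\det Q_1\det Q_2\ne0$ and $Q_1\ne Q_2$.

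Suppose that $\phi\in\Aut(X)$ sends some point of $S$ into $S$. Then $\phi$ preserves $S$ and $\overline S$. The diagonal has codimension at least three in $P$. Its complement is therefore simply connected, and it is the universal \'etale cover of the smooth locus of $\overline S$. Hence $\phi|_{\overline S}$ lifts to an automorphism $\psi$ of $P$ commuting with $\sigma$.

As $\psi$ preserves the preimage of $S$, it permutes the two irreducible hypersurfaces $\det Q_i=0$. So the function $\tau=\det Q_1/\det Q_2$ satisfies $\psi^*\tau=c\tau^{\pm1}$ with $c\in\KK^\times$. Since $\sigma^*\tau=\tau^{-1}$ and $\psi$ commutes with $\sigma$, we get $c^2=1$. Therefore $\phi$ preserves the function $\tau^2+\tau^{-2}$, which is regular and non-constant on $S$. Points of $S$ where it takes different values lie in different $\Aut(X)$-orbits.
\end{proof}

\section{Collective infinite transitivity}
\label{sec6}

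Collective infinite transitivity was studied in~\cite{AFKKZ}. For toric varieties it is proved in~\cite{AB} along the orbits of a subgroup, which may be smaller than the strata. When one-dimensional summands also have large multiplicity, it holds along the strata themselves. The proof uses that $r(G)$ does not change on passing to a wreath product.

\begin{theorem}\label{tcoll}
Let $G$ be reductive, and assume that every irreducible summand of $V$ has multiplicity greater than $\nu(r(G))$. Let $(x_1,\ldots,x_p)$ and $(x_1',\ldots,x_p')$ be two tuples of distinct points of $V\q G$ such that $x_i$ and $x_i'$ share a Luna stratum for each $i$. Then some tame automorphism of $V$ induces a map sending each $x_i$ to $x_i'$.
\end{theorem}

\begin{proof}
Choose a stabilizer $H_i$ for the stratum of $x_i$. Let $\Omega$ be the set of tuples $(v_1,\ldots,v_p)$ with $v_i\in V^{\langle H_i\rangle}$ and with distinct images in $V\q G$. It is open in $\prod_iV^{H_i}$. We show that the tame group is transitive on $\Omega$.

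Fix a point of $\Omega$ and an index $j$. For $i\ne i'$ apply Theorem~\ref{tproj} to the group $(G\times G)\rtimes S_2$ and the point $(v_i,v_{i'})$ of
$$
V\oplus V=V_0^2\oplus\Hom(U_j,W_j^2).
$$
The stabilizer of a pair lies in $G\times G$ exactly when its two entries belong to different $G$-orbits. Together with Theorem~\ref{tproj} for each $v_i$, this shows that for general $\ell\in U_j^*$ the points $v_i|_{\ker\ell}$ lie in distinct closed orbits and have stabilizers $H_i$.

By (L3), every tuple $(\ell\otimes y_1,\ldots,\ell\otimes y_p)$ with $y_i\in W_j^{H_i}$ is the velocity of a group~\eqref{eelem} at the chosen point. These tuples span $\prod_iV^{H_i}$. As in Proposition~\ref{ptrans}, every orbit in $\Omega$ contains a dense open subset, so there is only one orbit.
\end{proof}

\end{document}
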